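\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}

\title{Unimodality of generalized subword counts\\ in almost all compositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
According to a conjecture of Vatter, counting the distinct generalized
subwords of a composition by weight gives a unimodal sequence. We prove the
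conjecture for almost all compositions. It holds for a composition of weight
\(N\) if no part and no run of ones exceeds \(cN^{1/8}\), where \(c>0\) is
absolute. It also holds for a composition with \(m\) parts whose largest part is
at least \(m\log_2(m+1)\), so each number of parts admits at most finitely many
exceptions. A third case extends the theorem of Zhang and Zhang on one-descent
and bitonic compositions to a family with arbitrarily many descents, which
contains every composition with parts one and two. The first case rests on a
zero-free sector for the rank polynomial and on the log-concavity of the
cumulative counts, which we prove for every composition. The full conjecture
remains open.
\end{abstract}

\noindent\textit{Keywords:} Integer compositions; generalized subword order;
rank-unimodality; log-concavity; layered permutations.

\noindent\textit{MSC 2020:} 05A20 (primary), 05A16, 06A07.

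\section{Introduction}\label{sec:introduction}

Let \(w=(w_1,\ldots,w_m)\) be a composition, that is, a possibly empty list of
positive integers called parts, and put \(\wt(w)=w_1+\cdots+w_m\). A composition
\(u\) is a generalized subword of \(w\), written \(u\preceq w\), if it arises from
\(w\) by deleting some parts and lowering others. We count the distinct subwords
of weight \(n\) by \(a_n(w)\), and set
\[
 F_w(z)=\sum_n a_n(w)z^n,\qquad G_n(w)=\sum_{j\le n}a_j(w).
\]
We call \(w\) \emph{rank-unimodal} if the coefficients of \(F_w\) rise weakly and
then fall weakly. Vatter \cite[Conjecture~2.6]{vatter} conjectured that every
composition is rank-unimodal. A composition has \emph{one descent} if exactly
one part is larger than the next. It is \emph{bitonic} if it consists of a weakly
increasing word followed by a weakly decreasing word, either of which may be
empty.

\begin{theorem}\label{thm:main}
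There is an absolute constant \(C_0\) such that a composition \(w\) of weight
\(N\) with \(m\) parts is rank-unimodal in each of the following cases.
\begin{enumerate}
\item[\textup{(i)}] For some integer \(L\ge2\) with \(N\ge C_0L^8\), every part is at
most \(L\), and \(w\) has no \(L+1\) consecutive ones.
\item[\textup{(ii)}] The largest part is at least \(m\log_2(m+1)\).
\item[\textup{(iii)}] The word \(w\) is obtained from a one-descent or bitonic composition
by any number of steps \(Y\mapsto YMI\) or \(Y\mapsto IMY\). Here \(M\) is a part at
least as large as every part of \(Y\), and \(I\) is a possibly empty string of
ones or a single part at most \(M\).
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
For some \(c>0\) and all large \(N\), the proportion of compositions of \(N\) that
are not rank-unimodal is at most \(\exp(-cN^{1/8})\). For each \(m\), at most
finitely many compositions with \(m\) parts are not rank-unimodal. Every
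composition with at most seven parts, and every composition with parts in
\(\{1,2\}\), is rank-unimodal.
\end{corollary}

One step in the proof needs no hypothesis on the composition.

\begin{theorem}\label{thm:cumulative}
For every composition \(w\), the sequence \(G_0(w),G_1(w),\ldots\) is log-concave.
\end{theorem}

The number \(a_n(w)\) is also the number of patterns of length \(n\) in the layered
permutation with layer sizes \(w_1,\ldots,w_m\). Corollary~\ref{cor:main} therefore
shows that almost every layered permutation has a rank-unimodal principal
ideal, as predicted by the conjecture of McNamara and Steingr\'{\i}msson
\cite[Conjecture~9.4]{ms} on intervals of the pattern poset. For ordinary
subwords counted by length, Chase \cite{chase} proved log-concavity. That
stronger property fails here, since the counts for \((2,2,2,2)\) begin
\(1,1,2,3,5\).

The monotone case of Vatter's conjecture follows from work of Sagan
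\cite{sagan}; see \cite[Corollary~2.5]{vatter}. Albert and Vatter checked all
compositions of weight at most \(34\) by computer \cite[Section~2]{vatter}. The
closest earlier work is that of Yibo Zhang and Zhanhe Zhang
\cite[Theorem~1.1]{zz}, who proved that one-descent and bitonic compositions are
rank-unimodal. They also proved Theorem~\ref{thm:cumulative} for monotone
compositions \cite[Theorem~3.1]{zz}. As reported in \cite{zz}, Chen \cite{chen}
settled all compositions with at most six parts, and Zhanhe Zhang \cite{zhang}
treated one-descent compositions whose peak is at least the weight of the two
arms minus two. A one-descent or bitonic word is a concatenation of two monotone
words, so these families contain only \(e^{O(\sqrt N)}\) of the \(2^{N-1}\)
compositions of \(N\).

Case~(iii) takes the theorem of \cite{zz} as its starting point, and the statement
about seven parts uses the computation of Albert and Vatter. Cases~(i) and~(ii)
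and Theorem~\ref{thm:cumulative} use neither. We do not settle the conjecture. Our
results leave open the compositions outside~(iii) that have a part or a run of
ones exceeding a constant multiple of \(N^{1/8}\), but no part as large as
\(m\log_2(m+1)\).

The arguments divide the ranks into ranges. Section~\ref{sec:preliminaries} shows
that the direction of the sequence is in doubt only between \(N/2\) and
\((N+m)/2\). Section~\ref{sec:cumulative} proves Theorem~\ref{thm:cumulative}. In
Section~\ref{sec:large}, one large part makes the sequence concave on the
doubtful range, which gives~(ii). Section~\ref{sec:attach} proves~(iii) by
comparing a word with its prefixes. For~(i), Section~\ref{sec:small} estimates
\(F_w\) on circles of radius between \(0.64\) and \(40\) and deduces log-concavity on
the corresponding ranks. Below those ranks, Theorem~\ref{thm:cumulative} shows
that the sequence is rising.

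\section{Preliminaries and rank polynomials}\label{sec:preliminaries}

The coefficient of \(z^n\) in a polynomial \(f\) is denoted by \(f_n\), for every
integer \(n\), and \(\Delta f_n=f_n-f_{n-1}\). We use the abbreviations
\(x_+=\max(x,0)\), \([t]=1+z+\cdots+z^{t-1}\), and \(S_t=z[t]\), with \(S_0=0\). The
word \(1^c\) consists of \(c\) ones, and \(\max(\varnothing)=0\). A \emph{factor} of
\(w\) is a string of consecutive parts. For \(j\ge1\), let \(V_j(w)\) be the rank
polynomial of the prefix that precedes the last part of size at least \(j\). If
there is no such part, put \(V_j(w)=0\). For a positive integer \(M\ge\max(X)\), set
\[
 T_M(X)=1+(S_M-1)F_X,\qquad \cE_X=1-z+(2z-1)F_X .
\]
Both polynomials occur in \cite{zz}. They are related by
\begin{equation}\label{eq:source}
 (1-z)T_M(X)=\cE_X-z^{M+1}F_X .
\end{equation}

The first formula below is the analogue for compositions of the decomposition in
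Vatter's proof \cite{vatter-lc} of Chase's theorem. Formula~\eqref{eq:split} is
from \cite[Lemma~2.1]{zz}.

\begin{lemma}[Last letters and largest parts]\label{lem:count}
For every composition \(w\) and every \(t\ge1\),
\begin{align}
 F_w&=1+\sum_{j\ge1}z^jV_j(w),\label{eq:last}\\
 F_{wt}-F_w&=\sum_{j=1}^t z^j\bigl(F_w-V_j(w)\bigr).\label{eq:append}
\end{align}
Let \(M\ge\max(X),\max(Y)\) be positive, and put \(A=F_X\), \(B=F_Y\). Then
\(T_M(X)=F_{XM}-F_X\) has nonnegative coefficients, and
\begin{equation}\label{eq:split}
 F_{XMY}=A+T_M(X)B=B+T_M(Y)A=A+B+(S_M-1)AB .
\end{equation}
For \(M'\ge M\),
\begin{equation}\label{eq:T-split}
 T_{M'}(XMY)=T_M(X)T_M(Y)+(S_{M'}-S_M)F_{XMY}.
\end{equation}
\end{lemma}
\begin{proof}
A last letter \(j\) can always be matched to the last part of size at least \(j\).
This gives \eqref{eq:last}. Appending \(t\) replaces \(V_1,\ldots,V_t\) by \(F_w\) and
leaves the other \(V_j\) unchanged, which gives \eqref{eq:append}. In particular
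\(F_{XM}=1+S_MF_X\), so \(T_M(X)\) counts the subwords of \(XM\) that do not fit in
\(X\). Cut a subword of \(XMY\) that does not fit in \(X\) after its shortest prefix
with the same property. That prefix is an arbitrary word counted by \(T_M(X)\),
and the remainder is an arbitrary subword of \(Y\). This proves the first equality
in \eqref{eq:split}. The remaining identities follow by expansion.
\end{proof}

We shall need the following two bounds, also found in \cite{zz}:
\begin{equation}\label{eq:elementary}
 a_n(w)\le2a_{n-1}(w),\qquad a_n(w)\le G_{n-1}(w)\qquad(n\ge1).
\end{equation}
The first holds because lowering the last part by one is at most two-to-one. The
second follows from \eqref{eq:last}.

As in \cite{zz}, we decompose polynomials into \emph{intervals}
\(z^l+\cdots+z^h\). Let \(\cI_c^+\) be the set of nonnegative combinations of
intervals with \(l+h\ge c\), and define \(\cI_c^-\) in the same way with \(l+h\le c\).
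A product of two intervals is symmetric and unimodal, so it is a sum of intervals
with a common center. Hence \(\cI_c^\pm\cI_d^\pm\subseteq\cI_{c+d}^\pm\) for either
choice of sign. Inspection of a single interval gives
\begin{equation}\label{eq:cones}
 \Delta f_n\ge0\quad(f\in\cI_c^+,\ 2n\le c+1),\qquad
 \Delta f_n\le0\quad(f\in\cI_c^-,\ 2n\ge c+1).
\end{equation}

\begin{lemma}[Bounds on the centers]\label{lem:centers}
Let \(X\) have weight \(a\) and \(\ell\) parts, and let \(M\ge\max(X)\) be positive. Then
\(F_X\in\cI_a^+\) and \(T_M(X)\in\cI_{a+M+1}^+\). Moreover,
\[
 F_X,\ F_X-1\in\cI_{a+\ell}^-,\qquad T_M(X)\in\cI_{a+M+\ell+1}^-,\qquad
 \cE_X\in\cI_{a+\ell+\max(X)+2}^- .
\]
\end{lemma}
\begin{proof}
For the lower bounds we adapt the argument of Pouzet and Rosenberg
\cite[Corollary~2.11]{pr}. Let \(\Omega\) be a finite set, and let \(0\le i\le j\)
with \(i+j\le|\Omega|\). Given a real function on the \(i\)-subsets, sum it over the
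\(i\)-subsets of each \(j\)-subset. The resulting linear map \(U\) is injective
\cite{gottlieb,kantor}.

Take for \(\Omega\) a sequence of disjoint layers whose sizes are the parts of \(X\).
The \emph{type} of a subset lists its nonzero intersection sizes with the layers.
The types are exactly the subwords of \(X\), and \(U\) preserves the functions that
depend only on type. Comparing dimensions gives \(a_i(X)\le a_j(X)\) for \(i\le j\)
and \(i+j\le a\).

Next take the layers of \(XM\), fix a point \(x\) in the last layer, and let
\(\Omega\) consist of the other \(a+M-1\) points. Assign to \(S\subseteq\Omega\) the
type of \(S\cup\{x\}\). Every word counted by \(T_M(X)\) is such a type. Consider the
functions that depend only on type and vanish on types fitting in \(X\). They are
again preserved by \(U\), and on \(i\)-subsets they form a space of dimension
\(T_M(X)_{i+1}\). Since \(T_M(X)_0=0\), we get \(T_M(X)_i\le T_M(X)_j\) for \(i\le j\) and
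\(i+j\le a+M+1\).

Any nonnegative \(f\) with \(f_i\le f_j\) for \(i\le j\), \(i+j\le c\), lies in
\(\cI_c^+\). Indeed, the polynomial that is symmetric about \(c/2\) and agrees with
\(f\) through \(c/2\) is a nonnegative combination of intervals centered there. What
remains of \(f\) is nonnegative and supported above \(c/2\).

For the upper bounds write \(X=(x_1,\ldots,x_\ell)\). Put \(J_0=1\) and
\(J_p=F_{x_1\cdots x_p}-F_{x_1\cdots x_{p-1}}\). With
\(t(i,p)=\max(x_{i+1},\ldots,x_{p-1})\), formula \eqref{eq:append} reads
\begin{equation}\label{eq:J}
 J_p=\sum_{i<p,\ t(i,p)<x_p}\bigl(S_{x_p}-S_{t(i,p)}\bigr)J_i .
\end{equation}
The interval in each term has endpoint sum
\(t(i,p)+1+x_p\le x_{i+1}+\cdots+x_p+1\). By induction
\(J_p\in\cI^-_{x_1+\cdots+x_p+p}\). This gives the claims for \(F_X\) and \(F_X-1\), and,
applied to \(XM\), the claim for \(T_M(X)\). Finally, \eqref{eq:J} for the last part
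of \(XM\) and \eqref{eq:source} give \(\cE_X=\sum_{i=0}^\ell z^{t_i+1}J_i\), where
\(t_i=\max(x_{i+1},\ldots,x_\ell)\). The bound for \(\cE_X\) follows from
\(2t_i\le x_{i+1}+\cdots+x_\ell+\max(X)\).
\end{proof}

\begin{corollary}[The outer ranks]\label{cor:outer}
Let \(w\) have weight \(N\) and \(m\ge1\) parts. Then \(a_n(w)\ge a_{n-1}(w)\) for
\(2n\le N+2\), and \(a_n(w)\le a_{n-1}(w)\) for \(2n\ge N+m+1\).
\end{corollary}
\begin{proof}
Lemma~\ref{lem:centers} and \eqref{eq:cones} cover every case except \(2n=N+2\).
Split \(w\) at a largest part \(M\), and let \(Y\) be the lighter side and \(X\) the
other. In \(F_w=F_Y+T_M(Y)F_X\) the second term lies in \(\cI^+_{N+1}\). The first
has zero difference at \(n\), because \(n=N/2+1>\wt(Y)+1\).
\end{proof}

\section{Log-concavity of the cumulative counts}\label{sec:cumulative}

We fix a threshold \(\lambda>1\) and show that once the ratio \(G_n/G_{n-1}\) is
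below \(\lambda\), it stays there. The induction carries a bound on every tail of
the sum in \eqref{eq:last}. Put
\[
 K_w(n)=G_n(w)-\lambda G_{n-1}(w),\qquad
 R_{w,j}=(1-\lambda z)\sum_{s\ge0}z^sV_{j+s}(w).
\]
Thus \(K_w\) has generating function \((1-\lambda z)F_w/(1-z)\).

\begin{proposition}[Prefixes and tails]\label{prop:tails}
For every prefix \(v\) of \(w\), every \(j\ge1\), and every integer \(n\),
\begin{equation}\label{eq:invariants}
 K_v(n)\le K_w(n)_+,\qquad (R_{w,j})_n\le K_w(n)_+ .
\end{equation}
Moreover, if \(K_w(n)<0\), then \(K_w(n+1)\le K_w(n)\).
\end{proposition}
\begin{proof}
The last assertion follows from \eqref{eq:invariants} for the same word. Indeed,
\(K_w(n)<0\) forces \(n\ge1\), and \((1-\lambda z)F_w=1-\lambda z+zR_{w,1}\) then gives
\(K_w(n+1)-K_w(n)=(R_{w,1})_n\le0\).

For the empty word \eqref{eq:invariants} is clear. Assume the proposition for
\(w\), write \(K=K_w\), and append a part \(t\). Suppose \(K(n)\ge0\). Since negative
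values persist, \(K(n-j)\ge0\) for all \(j\ge1\). By \eqref{eq:append},
\(K_{wt}(n)-K(n)\) is a sum of terms \(K(n-j)\) or \(K(n-j)-K_v(n-j)\), with \(v\) a
prefix of \(w\). All of them are nonnegative. Hence \(K(n)_+\le K_{wt}(n)_+\) for every
\(n\), which gives the first inequality for \(wt\).

For \(j>t\) we have \(R_{wt,j}=R_{w,j}\). For \(j\le t\) put \(s=t-j+1\). Then
\(R_{wt,j}=(1-\lambda z)[s]F_w+z^sR_{w,t+1}\), so
\[
 (R_{wt,j})_n\le K(n)-K(n-s)+K(n-s)_+ .
\]
If \(K(n-s)\ge0\), the right side equals \(K(n)\). Otherwise \(K(n)\le K(n-s)\), and the
right side is at most zero. In all cases \((R_{wt,j})_n\le K(n)_+\le K_{wt}(n)_+\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cumulative}]
The ratios \(G_n/G_{n-1}\), \(n\ge1\), are at least one. If one of them were smaller
than the next, a number \(\lambda\) strictly between the two would give
\(K_w(n)<0<K_w(n+1)\). This contradicts Proposition~\ref{prop:tails}.
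\end{proof}

\section{Concavity from a large part}\label{sec:large}

Split \(w\) at a largest part, and split each of the two sides recursively in the
same way. Each part \(W\) is then the chosen maximum of a factor \(XWY\), which we
call its \emph{block}. The \emph{gap} of this part is
\(W-\min\{\max(X),\max(Y)\}\).

\begin{proposition}[A large gap]\label{prop:gap}
If a composition with \(m\) parts has a gap of at least \(m-3\), then it is
rank-unimodal.
\end{proposition}
\begin{proof}
Let the part \(W\), with block \(XWY\), have gap \(g\ge m-3\). By symmetry assume
\(g=W-\max(Y)\). We claim that every block \(Z\) containing this one satisfies
\begin{equation}\label{eq:PQ}
 (1-z)F_Z=1+P-Q,\qquad P\in\cI^-_{c+\ell+1-g},\quad Q\in\cI^+_{c+W+2},
\end{equation}
where \(c\) is the weight of \(Z\) and \(\ell\) is its number of parts.

For \(Z=XWY\), formulas \eqref{eq:split} and \eqref{eq:source} give the identity with
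\[
 P=z(F_Y-1)+\cE_Y(F_X-1),\qquad Q=z^{W+1}F_XF_Y .
\]
By Lemma~\ref{lem:centers}, the endpoint sums in \(P\) are at most
\((c-W)+(\ell-1)+\max(Y)+2\), and those in \(Q\) are at least \(2W+2+(c-W)\). These are
the required bounds.

The next larger block is \(ZMY'\) or \(Y'MZ\). Put \(B=F_{Y'}\) and \(T=T_M(Y')\), so its
rank polynomial is \(B+TF_Z\). Since \((1-z)B+T=1+(S_M-z)B\), the identity in
\eqref{eq:PQ} holds for this block with
\[
 P'=(S_M-z)B+TP,\qquad Q'=TQ .
\]
Let \(Y'\) have weight \(b\) and \(\ell'\) parts. Multiplication by \(T\) raises endpoint
sums by at least \(b+M\) and by at most \(b+M+\ell'+1\), as required. The endpoint
sums in \((S_M-z)B\) are at most \(M+2+b+\ell'\), which is within the bound because
\(c\ge g\). This proves the claim.

Apply \eqref{eq:PQ} to the whole composition, of weight \(N\). Since \(W\ge g\ge m-3\),
we have \(P\in\cI^-_{N+4}\) and \(Q\in\cI^+_{N+m-1}\). By Corollary~\ref{cor:outer},
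the difference \(a_n-a_{n-1}\) is nonnegative before the range \(N+3\le2n\le N+m\) and
nonpositive after it. Within the range it equals \(P_n-Q_n\). If both \(n-1\) and
\(n\) belong to the range, \eqref{eq:cones} gives \(\Delta P_n\le0\le\Delta Q_n\). The
differences are thus nonincreasing there, and the sequence is unimodal.
\end{proof}

\begin{corollary}[Size of a possible exception]\label{cor:size}
A composition with \(m\) parts that is not rank-unimodal has largest part less than
\(m\log_2(m+1)\). If \(m\le7\), its weight is at most \(33\).
\end{corollary}
\begin{proof}
Every gap is at most \(m-4\). For a part \(W\), let \(h\) be the least number of steps
from its block to an empty word, where a step passes from a block to one of its
two sides. Each step lowers the maximum by at most \(m-4\), so \(W\le(m-4)h\). The
block has at least \(2^h-1\) parts, so \(h\le\log_2(m+1)\). If \(m\le7\), then \(h\le3\),
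at most three parts have \(h\ge2\), and at most one has \(h=3\). The weight is then at
most \(3(7+3+1)=33\).
\end{proof}

\section{Attaching a maximum and a string of ones}\label{sec:attach}

For a rank-unimodal word \(w\), let \(\nu(w)\) be the last rank at which \(a_n(w)\) is
largest. Call \(w\) \emph{hereditary} if all its prefixes, including \(w\) itself, are
rank-unimodal.

\begin{lemma}[Comparison with prefixes]\label{lem:prefix}
Let \(w\) be hereditary. For every prefix \(v\) of \(w\), we have \(\nu(v)\le\nu(w)\) and
\(\Delta(F_v)_n\le\Delta(F_w)_n\) for \(n\le\nu(w)\). For every \(t\ge1\), the
coefficients of \(F_{wt}\) are nondecreasing through rank \(\nu(w)\).
\end{lemma}
\begin{proof}
The first assertion is trivial for the empty word. If it holds for \(w\), then
\eqref{eq:append} gives \(\Delta(F_{wt})_n\ge\Delta(F_w)_n\ge0\) for \(n\le\nu(w)\),
which is the second assertion. Suppose that \(wt\) is also rank-unimodal. Then
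\(\nu(wt)\ge\nu(w)\). For \(\nu(w)<n\le\nu(wt)\), every prefix \(v\) of \(w\) satisfies
\(\Delta(F_v)_n\le0\le\Delta(F_{wt})_n\). Hence the first assertion holds for \(wt\).
\end{proof}

\begin{proposition}[Attachment]\label{prop:attach}
If \(Y\) is hereditary and \(M\ge\max(Y)\) is positive, then \(YM1^c\) is hereditary
for every \(c\ge0\).
\end{proposition}
\begin{proof}
Put \(B=F_Y\) and \(H_c=F_{YM1^c}\). The case \(c=0\) is Sagan's argument \cite{sagan}.
The product of an interval with a unimodal polynomial is unimodal, and \(S_MB\)
has coefficient one at rank one. Hence \(H_0=1+S_MB\) is unimodal.

Let \(c\ge1\), assume the result for \(c-1\), and put \(\nu=\nu(YM1^{c-1})\). By
Lemma~\ref{lem:prefix}, \(H_c\) is nondecreasing through \(\nu\), and
\(\nu\ge\nu(YM)\ge1\). Formula \eqref{eq:last} gives \(H_c=1+zH_{c-1}+zS_{M-1}B\). Thus,
for \(n>\nu\),
\[
 \Delta(H_c)_{n+1}=\Delta(H_{c-1})_n+B_{n-1}-B_{n-M}.
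\]
The first term on the right is nonpositive. If \(B_{n-1}>B_{n-M}\), unimodality of
\(B\) would give \(B_{n-M-1}\le B_{n-M}\), and so
\(\Delta(H_0)_n=B_{n-1}-B_{n-M-1}>0\). This is impossible for \(n>\nu(YM)\). Therefore
\(H_c\) is nonincreasing from rank \(\nu+1\) onward. Whatever the sign of the one
remaining difference, \(H_c\) is unimodal.
\end{proof}

\section{Small parts and short runs}\label{sec:small}

In this section \(L\ge2\) is an integer, and \(w\) is a composition of weight \(N\)
with parts at most \(L\) and no \(L+1\) consecutive ones. The letters \(c\) and \(C\)
denote positive absolute constants, which may change between occurrences. We fix
\(D=10^4\) and write \(z=re^{i\theta}\). Proving log-concavity by Fourier inversion on
a suitably chosen circle is a classical method; see Odlyzko and Richmond
\cite{or}. The passage from a zero-free region to cumulant bounds is also
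standard; see \cite{lprs}. What has to be shown is that \(F_w\) satisfies the two
estimates these methods require.

For \(r\ge0.63\) and \(M\ge2\) we have \(S_M(r)\ge1.02\). A factor \(X\) with \(k\) parts
greater than one has weight at most \((2k+1)L\). It contains all words of length \(k\)
with parts in \(\{1,2\}\), so \(F_X(r)\ge1.02^k\). Consequently
\begin{equation}\label{eq:real}
 F_X(r)\ge\tfrac12e^{\wt(X)/(200L)},\qquad
 T_M(X)(r)\ge1+\tfrac1{50}F_X(r)\quad(M\ge\max\{2,\max(X)\}).
\end{equation}
When a factor \(X\) has weight greater than \(3DL\), we split it at a largest part
\(M\), with lighter side \(X_1\) and heavier side \(X_2\). Then \(M\ge2\),
\(\wt(X_2)\ge DL\), and
\begin{equation}\label{eq:heavy}
 F_X=A+TB,\qquad A=F_{X_1},\quad B=F_{X_2},\quad T=T_M(X_1).
\end{equation}

\subsection{Two estimates in the complex plane}

\begin{lemma}[A zero-free sector]\label{lem:zero-free}
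Put \(\delta=1/(3000DL)\). If \(r\ge0.63\) and \(|\theta|\le\delta\), then
\(|F_X(z)|\ge500\) for every factor \(X\) of weight at least \(DL\).
\end{lemma}
\begin{proof}
A polynomial \(f\) with nonnegative coefficients and degree at most \(3DL\) satisfies
\(|f(z)-f(r)|\le f(r)/1000\), and hence \(|f(z)|\ge0.999f(r)\). Together with
\eqref{eq:real}, this proves the lemma for \(\wt(X)\le3DL\). For larger weights use
induction and \eqref{eq:heavy}, so that \(|B(z)|\ge500\).

If \(\wt(X_1)\ge DL\), then also \(|A(z)|\ge500\). Since
\(|S_M(z)-1|\ge0.999\cdot1.02-1>0.018\), the last form of \eqref{eq:split} gives
\[
 |F_X(z)|\ge|A(z)B(z)|\Bigl(0.018-\frac2{500}\Bigr)\ge500 .
\]
If \(\wt(X_1)<DL\), then \(T\) has degree less than \(3DL\). By \eqref{eq:real} and
\(A(r)\ge1\),
\[
 |F_X(z)|\ge500\cdot0.999\Bigl(1+\frac{A(r)}{50}\Bigr)-A(r)\ge500 .\qedhere
\]
\end{proof}

\begin{lemma}[Decay on the circle]\label{lem:decay}
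For \(0.63\le r\le40\) and \(|\theta|\le\pi\),
\[
 |F_w(z)|\le F_w(r)\exp(-cN\theta^2/L).
\]
\end{lemma}
\begin{proof}
For a nonzero polynomial \(f\) with nonnegative coefficients, put
\(\|f\|=|f(z)|/f(r)\le1\). This quantity is multiplicative. For a sum, it is at most
the average of its values on the summands, weighted by their values at \(r\).

We first find an absolute \(c_0>0\) such that
\begin{equation}\label{eq:gain}
 \|F_X\|\le e^{-c_0\theta^2}\quad(X\ne\varnothing),\qquad
 \|T_M(1^j)\|\le e^{-c_0\theta^2}\quad(M\ge2,\ j\ge0).
\end{equation}
Let \(p_n=a_n(X)r^n/F_X(r)\). By \eqref{eq:elementary}, \(p_{n+1}\le80p_n\). We can
therefore remove mass \(p_{n+1}/160\) from each of the ranks \(n\) and \(n+1\), for all
\(n\ge0\) at once. The total mass removed is \((1-p_0)/80\ge1/240\), and each pair of
adjacent ranks gains a factor \(\cos(\theta/2)\). Hence
\(\|F_X\|\le1-(1-\cos(\theta/2))/240\), which gives the first bound. For the second,
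\(T_M(\varnothing)=zF_{1^{M-1}}\), while for \(j\ge1\),
\[
 T_M(1^j)=z^{j+1}+z^2[M-1]F_{1^j}.
\]
The last summand contains \(z^{j+2}\), so it has at least one third of the total
weight at \(r\). The second bound follows after decreasing \(c_0\).

Let \(\beta=c_1\theta^2/L\), where \(c_1>0\) is an absolute constant with
\((3D+2)c_1\le c_0\) and \(\pi^2c_1\le1/400\). We prove by induction on the weight of a
factor \(X\) that
\begin{equation}\label{eq:decay-induction}
 \|F_X\|,\ \|T_{M'}(X)\|\le e^{-\beta(\wt(X)+2L)} .
\end{equation}
Here \(M'\ge\max\{2,\max(X)\}\), and the bound for \(F_X\) is asserted only for
nonempty \(X\).

For \(\wt(X)\le3DL\), the bound for \(F_X\) follows from \eqref{eq:gain}. Otherwise use
\eqref{eq:heavy}, and put \(x=\wt(X_2)/L\ge D\). Since \(M\le L\), induction gives
\[
 \|A\|\le e^{-\beta\wt(X_1)},\qquad \|TB\|\le e^{-\beta(\wt(X)+3L)} .
\]
By \eqref{eq:real}, the ratio \(\eta=A(r)/(T(r)B(r))\) is at most \(100e^{-x/200}\).
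Averaging, we obtain
\[
 e^{\beta(\wt(X)+2L)}\|F_X\|\le\frac{\eta e^{\beta L(x+3)}+e^{-\beta L}}{1+\eta}.
\]
The right side is at most one. Indeed, \(\beta L\le1/400\) and \(x\ge10^4\) give
\[
 \eta\bigl(e^{\beta L(x+3)}-1\bigr)
 \le100\,\beta L\,(x+3)e^{(3-x)/400}\le\frac{\beta L}2\le1-e^{-\beta L}.
\]

It remains to treat \(T_{M'}(X)\). If \(X\) is empty or consists of ones, its weight
is at most \(L\), and \eqref{eq:gain} applies. Otherwise split \(X\) at a largest part
\(M\ge2\) and use \eqref{eq:T-split}. By induction, the first summand satisfies
\eqref{eq:decay-induction} with the larger exponent \(\wt(X)-M+4L\). The second, if
present, is a multiple of \(F_X\), which has just been bounded. This completes the
induction, and \(X=w\) gives the lemma.
\end{proof}

\subsection{The central ranks}

Write \(F=F_w\) and \(a_n=a_n(w)\). Let \(\mu(r)\) and \(\sigma^2(r)\) be the mean and
variance of the distribution \(p_n=a_nr^n/F(r)\). Then
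\(d\mu/d\log r=\sigma^2\). Letting \(\theta\to0\) in Lemma~\ref{lem:decay} gives
\begin{equation}\label{eq:variance}
 \sigma^2(r)\ge cN/L\qquad(0.63\le r\le40).
\end{equation}

\begin{proposition}[Central log-concavity]\label{prop:central}
If \(C_0\) is large enough and \(N\ge C_0L^8\), then \(a_n^2>a_{n-1}a_{n+1}\) for every
integer \(n\) with \(\mu(0.64)\le n\le\mu(40)\).
\end{proposition}
\begin{proof}
Choose \(r\in[0.64,40]\) with \(\mu(r)=n\). By Lemma~\ref{lem:zero-free}, the function
\(g(u)=\log(F(re^u)/F(r))\), with \(g(0)=0\), is analytic on \(|u|\le\delta\). There
\(\re g\le N\delta\). The Borel--Carath\'eodory inequality gives \(|g|\le2N\delta\) on
\(|u|\le\delta/2\). By Cauchy's estimates, \(\sigma^2=g''(0)\le CNL\), and
\(|g'''|\le CNL^2\) on \(|u|\le\delta/4\). Hence, for \(|\theta|\le\delta/4\),
\[
 \psi(\theta):=e^{-in\theta}\frac{F(re^{i\theta})}{F(r)}
 =\exp\Bigl(-\frac{\sigma^2\theta^2}2+O(NL^2|\theta|^3)\Bigr).
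\]
Put \(\theta_0=c_2(NL^2)^{-1/3}\), with the absolute constant \(c_2\) so small that the
error term has modulus at most \(1/2\) for \(|\theta|\le\theta_0\). For large \(C_0\) we
have \((NL)^{-1/2}\le\theta_0\le\delta/4\). On \(|\theta|\le\theta_0\) it follows that
\(\re\psi\ge\frac12e^{-\sigma^2\theta^2/2}\).

Fourier inversion gives
\[
 2p_n-p_{n-1}-p_{n+1}
 =\frac1\pi\int_{-\pi}^{\pi}(1-\cos\theta)\re\psi(\theta)\,d\theta .
\]
The integrand is nonnegative on \(|\theta|\le\theta_0\), and the range
\(|\theta|\le(NL)^{-1/2}\) alone contributes at least \(c(NL)^{-3/2}\). By
Lemma~\ref{lem:decay}, the range \(|\theta|>\theta_0\) contributes in absolute value at
most
\[
 \int_{|\theta|>\theta_0}\theta^2e^{-cN\theta^2/L}\,d\theta
 \le C(N/L)^{-3/2}\exp\bigl(-c(N/L^7)^{1/3}\bigr).
\]
The ratio of this bound to the positive contribution is at most
\(CL^3\exp(-c(C_0L)^{1/3})\). For large \(C_0\) it is less than one for every \(L\ge2\).
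Thus \(2p_n>p_{n-1}+p_{n+1}\), and so \(p_n^2>p_{n-1}p_{n+1}\). The powers of \(r\)
cancel.
\end{proof}

\subsection{The remaining ranks}

\begin{lemma}[Monotonicity outside the central ranks]\label{lem:ends}
If \(C_0\) is large enough and \(N\ge C_0L^8\), then \(a_n\ge a_{n-1}\) for
\(n\le\lceil\mu(0.64)\rceil\), and \(a_n\le a_{n-1}\) for \(n>\mu(40)\).
\end{lemma}
\begin{proof}
Let \(n_1\) be the least \(n\ge0\) with \(G_{n+1}<\frac32G_n\). For \(1\le n<n_1\), the
second bound in \eqref{eq:elementary} gives \(a_{n+1}\ge G_n/2\ge a_n\). Since
\(a_1=a_0\), the sequence is nondecreasing through \(n_1\). By
Theorem~\ref{thm:cumulative}, \(G_{n+1}\le\frac32G_n\) for all \(n\ge n_1\).

Consider the distribution proportional to \(G_n\,0.65^n\). It is the convolution of
\((p_n)\) at \(r=0.65\) with a geometric distribution, so its mean is at least
\(\mu(0.65)\). From \(n_1\) onward, each term is at most \(0.975\) times the preceding
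one. Comparison with a geometric distribution of that ratio shows that the mean
is at most \(n_1+39\). By \eqref{eq:variance}, \(\mu(0.65)-\mu(0.64)\ge cN/L\ge39\) for
large \(C_0\). Hence \(n_1\ge\mu(0.64)\), which proves the first assertion.

Let \(w\) have \(m\) parts, of which \(k\ge1\) exceed one. It consists of at most
\(2k+1\) pieces, each a part greater than one or a maximal run of ones. A subword is
determined by the weight removed from each piece. Thus \(q(x)=x^NF(1/x)\) satisfies
\(1\le q(x)\le(1-x)^{-(2k+1)}\) for \(0<x<1\). The function \(\log q(e^y)\) is convex,
and its derivative at \(e^y=1/40\) is \(N-\mu(40)\). Therefore
\[
 N-\mu(40)\le\frac{\log q(1/20)-\log q(1/40)}{\log2}
 \le(2k+1)\frac{\log(20/19)}{\log 2}\le\frac k2\le\frac{N-m}2 .
\]
So \(n>\mu(40)\) implies \(2n\ge N+m+1\), and Corollary~\ref{cor:outer} applies.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

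\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case~(i), put \(n_-=\lceil\mu(0.64)\rceil\) and \(n_+=\lfloor\mu(40)\rfloor\). By
Proposition~\ref{prop:central}, the ratios \(a_n/a_{n-1}\) decrease for
\(n_-\le n\le n_++1\). By Lemma~\ref{lem:ends}, they are at least one before this
range and at most one after it. Hence the sequence is unimodal. Case~(ii) is
contained in Corollary~\ref{cor:size}.

For~(iii), formula \eqref{eq:split} is symmetric in the two sides and depends on
them only through their rank polynomials. Also \(F_{(t)}=F_{1^t}\). By induction on
the number of steps, \(w\) has the same rank polynomial as a word
\[
 Y\,M_1\,1^{c_1}\cdots M_h\,1^{c_h},\qquad \max(Y)\le M_1\le\cdots\le M_h,
\]
where \(Y\) is the starting composition. Every prefix of \(Y\) has one descent or is
bitonic, so \(Y\) is hereditary by the theorem of Zhang and Zhang
\cite[Theorem~1.1]{zz}. Now apply Proposition~\ref{prop:attach} \(h\) times.
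\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
A uniform composition of \(N\) is obtained by cutting a row of \(N\) units at each of
its \(N-1\) interior positions independently with probability \(1/2\). A part greater
than \(L\) requires \(L\) consecutive positions without a cut, and \(L+1\) consecutive
ones require \(L\) consecutive cuts. The probability that either occurs is at most
\(2N2^{-L}\). Taking \(L=\lfloor(N/C_0)^{1/8}\rfloor\) in case~(i) gives the first
assertion.

By Corollary~\ref{cor:size}, an exception with \(m\) parts has weight less than
\(m^2\log_2(m+1)\), so there are only finitely many. If \(m\le7\), it has weight at
most \(33\), which the computation of Albert and Vatter \cite[Section~2]{vatter}
excludes. Finally, a composition with parts in \(\{1,2\}\) has the form
\(1^{c_0}\,2\,1^{c_1}\cdots2\,1^{c_h}\). The word \(1^{c_0}\) is hereditary, so
Proposition~\ref{prop:attach} applies.
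\end{proof}

\end{document}
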